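\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\K{\mathcal K}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\id{{\rm id}}
\def\diff{{\rm Diff}}
\def\Hom{{\rm Hom}}
\def\xto{\xrightarrow}
\def\xfrom{\xleftarrow}
\def\action{\curvearrowright}
\def\toto{\rightrightarrows}

\begin{document}

\title{Recovering a discrete dynamics from its orbit stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabrera, del Hoyo and Pujals proved that the orbit stack of a discrete group
acting on a connected manifold determines the lifted action on the universal
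cover, and that the orbit stack of a diffeomorphism determines it up to
conjugation and inversion when the first cohomology vanishes. We give short
proofs of these results and of the two theorems behind them. A map of stacks
leads to one equation for a locally constant function, and an equivariant map
can be read off from any solution.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A diffeomorphism $f$ of a manifold $M$ generates a {\em discrete dynamical
system}, that is, an action of $\Z$. Its space of orbits may remember very
little about $f$: for every irrational rotation of the circle it has the
trivial topology. The {\em orbit stack} $M//f$ is a finer invariant. More
generally, an action $G\action M$ of a discrete group has an orbit stack
$M//G$, which is the action groupoid $G\ltimes M$ regarded up to {\em Morita
equivalence}. Cabrera, del Hoyo and Pujals \cite{chp} found exactly what this
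stack remembers:

\smallskip

{\em Two actions of discrete groups on connected manifolds have isomorphic
orbit stacks if and only if their lifts to the universal covers are
isomorphic. Two diffeomorphisms $f,f'$ of connected manifolds with $H^1=0$
have isomorphic orbit stacks if and only if $f$ is conjugate to $f'$ or to its
inverse.}

\smallskip

They deduce this from their two main results. The Characterization Theorem
describes the Morita morphisms between such action groupoids, and the
Representation Theorem realizes each map of stacks by a morphism defined on
the universal cover. The purpose of this note is to give a simpler proof of
all these statements, in full generality and from the same definitions.

The difficulty is that a map of stacks is a fraction
$$G\ltimes M\xfrom{\ \alpha\ }(\K\toto X)\xto{\ \beta\ }H\ltimes N$$
whose middle term is an arbitrary Lie groupoid. The earlier arguments begin by
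trading the fraction for a better object. In \cite{chp} it is replaced by a
fraction defined over an open cover. The cover is then refined, and the
numerator is twisted by a coboundary, pushed down to a quotient groupoid, and
split into a group morphism and a map. The statement on diffeomorphisms takes
a further computation with semi-direct products. The shortest argument we know
of is older and due to Haefliger \cite[Prop.~III.4]{h}, who also records the
uniqueness of the simply connected model \cite[\S I.3]{h}. It is set among
\'etale topological groupoids, with maps defined as principal bibundles. To
apply it to a fraction one has to construct the bibundle and know that it
determines the class of the fraction. Pronk and Scull \cite[Thm.~3.4]{ps} use
this Hilsum--Skandalis correspondence to replace $\K$ by an action groupoid in
the case of orbifolds.

We work instead with the fraction as it is given. Write $a(k)\in G$ and
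$b(k)\in H$ for the group elements that $\alpha$ and $\beta$ assign to an
arrow $k$ from $x$ to $y$, and consider the equation
$$\theta(g\,a(k),x)=\theta(g,y)\,b(k)$$
for a locally constant function $\theta:G\times X\to H$. When $M$ is simply
connected it has a solution, unique up to a constant. The formulas
$$\theta(g,x)=\lambda(g)\,\theta(1,x),\qquad
\varphi(g\,\alpha(x))=\theta(g,x)\,\beta(x)$$
then define a group morphism $\lambda$ and an equivariant map $\varphi$, and
$\theta(1,\cdot)$ identifies $(\lambda,\varphi)$ with the fraction. No
auxiliary groupoid or bibundle is built, so no comparison theorem is needed.
The equation is also solvable when $H=\Z$ and $H^1(M)=0$, which gives the
result on diffeomorphisms without passing to universal covers, and with the
hypothesis on only one of the manifolds.

The topological input, that a covering with trivial monodromy is trivial, is
the same as in \cite{chp,h}, and $\theta$ can be interpreted as a section of
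Haefliger's bibundle. What we contribute is the shorter route. Likewise, the
Characterization Theorem is the connected, discrete case of a factorization
of Pronk and Scull \cite[Prop.~3.5]{ps}; here it comes from one more locally
constant function. We use none of these results in the proofs.

\smallskip

\noindent{\bf Organization.}
Section 2 fixes the definitions and spells out the Morita condition for maps
into an action groupoid. Section 3 proves the Characterization Theorem.
Section 4 proves the Representation Theorem and the two classification
statements. Section 5, which is not needed for the above, applies the same
equation to the characteristic class and to toral automorphisms. Statements
of \cite{chp} are numbered as in its arXiv version.

\section{Background on groupoids and stacks}

This section contains only standard material. We follow the conventions of
\cite{chp,dh}; in particular, manifolds are Hausdorff and maps are smooth.

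\medskip

Let $\K\toto X$ be a Lie groupoid with source $s$ and target $t$. If
$y\xfrom k x$ is an arrow, the tangent space to the orbit at $y$ is
$T_yO=dt(\ker ds_k)$, and the {\bf normal space} is $T_yX/T_yO$. Two morphisms
of Lie groupoids are {\bf isomorphic}, written $\cong$, if a smooth natural
transformation relates them. A morphism is {\bf Morita} if it induces a
homeomorphism of orbit spaces and isomorphisms of all isotropy groups and
normal spaces. The last two conditions need only be checked at one point of
each orbit. Hence being Morita is invariant under $\cong$, and if two of
$\phi$, $\psi$, $\phi\psi$ are Morita then so is the third.

A {\bf fraction} $\beta/\alpha$ is a pair of morphisms with a common domain,
with $\alpha$ Morita. It is {\bf equivalent} to $\beta'/\alpha'$ if
$\alpha\gamma\cong\alpha'\gamma'$ and $\beta\gamma\cong\beta'\gamma'$ for some
Morita morphisms $\gamma,\gamma'$. The category of {\bf differentiable stacks}
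has Lie groupoids as objects and classes of fractions as maps
\cite[\S4.5]{dh}. A morphism $\phi$ induces the map $\phi/\id$, Morita
morphisms become invertible, and $\beta/\alpha$ becomes $\beta\alpha^{-1}$.

\begin{remark}\label{rmk:invertible}
It is well known that, conversely, a morphism $\phi$ inducing an isomorphism
of stacks is Morita. We recall why. If $\beta/\alpha$ is the inverse, then
$\phi\beta\gamma\cong\alpha\gamma'$ with $\gamma,\gamma'$ Morita, so
$\phi\psi$ is Morita for $\psi=\beta\gamma$. As $\psi$ also induces an
isomorphism, $\psi\chi$ is Morita for some $\chi$. The maps induced by $\psi$
on orbit spaces, isotropy groups and normal spaces thus have inverses on both
sides. So $\psi$ is Morita, and therefore $\phi$ is too.
\end{remark}

From now on $G$ and $H$ are discrete groups acting on connected manifolds $M$
and $N$. The {\bf action groupoid} $G\ltimes M$ has an arrow $(g,m)$ from $m$
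to $gm$ for each $g$ and $m$, and as a stack it is denoted by $M//G$. For the
action of $\Z$ generated by $f$ we write $M//f$. A morphism
$\alpha:(\K\toto X)\to G\ltimes M$ amounts to a map $\alpha:X\to M$ and a
locally constant function $a:\K\to G$, its {\bf group component}, such that
$$a(lk)=a(l)a(k),\qquad \alpha(y)=a(k)\alpha(x)
\qquad\text{for all } z\xfrom l y\xfrom k x.$$
A morphism $\phi:G\ltimes M\to H\ltimes N$ has group component constant on
each connected set $\{g\}\times M$. So it is a pair $(\lambda,\varphi)$ of a
group morphism $\lambda:G\to H$ and a $\lambda$-equivariant map
$\varphi:M\to N$.

The conclusion of the next lemma is the traditional definition of a weak
equivalence (cf.\ \cite[Thm.~4.3.1]{dh}), so readers who start from that
definition can skip the proof.

\begin{lemma}\label{lemma:fibers}
Let $\alpha:(\K\toto X)\to G\ltimes M$ be Morita and put $Y=G\times X$. Then
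$r:Y\to M$, $r(g,x)=g\alpha(x)$, is a surjective submersion, and the following
map is a diffeomorphism:
$$G\times\K\to Y\times_MY,\qquad
(g,\,y\xfrom k x)\mapsto\big((g,y),(g\,a(k),x)\big).$$
\end{lemma}

\begin{proof}
The $G$-orbits have dimension zero, so the condition on normal spaces says
that $d\alpha_y$ is onto with kernel $T_yO$. Since $\alpha(X)$ meets every
orbit, $r$ is a surjective submersion. If $g\alpha(y)=g'\alpha(x)$, the
condition on orbits gives an arrow $y\xfrom k x$, and by the condition on
isotropy exactly one such arrow has $a(k)=g^{-1}g'$. So the displayed map is
bijective. It commutes with the two submersions onto $X$ that record $x$, and
its differential along their fibers is the surjection
$dt:\ker ds_k\to T_yO=\ker d\alpha_y$. It is therefore a bijective submersion,
hence a diffeomorphism.
\end{proof}

A map on $Y$ that is constant on the fibers of a surjective submersion
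$Y\to M$ descends to $M$. We will use freely that the result is smooth, or
locally constant, if the original map is.

\section{Morita maps between discrete actions}

We prove here the first main theorem, \cite[Thm.~5.4]{chp}, and recall the
lift of an action to the universal cover, which is its basic example.

\begin{theorem}[Characterization Theorem]\label{thm:char}
A morphism $\phi:G\ltimes M\to H\ltimes N$ is Morita if and only if it is the
quotient map $G\ltimes M\to G/K\ltimes M/K$ by a normal subgroup $K$ acting
freely and properly, followed by an isomorphism of Lie groupoids.
\end{theorem}

\begin{proof}
Such a quotient map is Morita: $M\to M/K$ is a local diffeomorphism, the
spaces $M/G$ and $(M/K)/(G/K)$ agree, and a coset $gK$ fixing $Kx$ contains
exactly one element fixing $x$.

Conversely, let $\phi=(\lambda,\varphi)$ be Morita. By Lemma
\ref{lemma:fibers}, $(h,x)\mapsto h\varphi(x)$ is a surjective submersion
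$H\times M\to N$, and any two points in a fiber have the form $(h,gx)$ and
$(h\lambda(g),x)$ for a unique $g$. Hence $(h,x)\mapsto h\lambda(G)$ descends
to a locally constant surjection $N\to H/\lambda(G)$. As $N$ is connected,
$\lambda$ is onto, and so $N=H\varphi(M)=\varphi(M)$.

Applied to pairs of points of $\{1\}\times M$, the same description says that
$K=\ker\lambda$ acts simply transitively on the fibers of $\varphi$. Moreover
$\varphi$ is a local diffeomorphism, since all normal spaces are tangent
spaces. A local section $\sigma:U\to M$ thus gives a diffeomorphism
$K\times U\to\varphi^{-1}(U)$, $(g,n)\mapsto g\sigma(n)$, and $\varphi$ is a
principal $K$-bundle. In other words, $K$ acts freely and properly and
$\varphi$ induces $M/K\cong N$, while $\lambda$ induces $G/K\cong H$.
\end{proof}

\begin{example}\label{ex:lift}
Let $p:\tilde M\to M$ be the universal cover. The {\bf lifted group}
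$\tilde G$ is the discrete group of pairs $(g,\psi)\in G\times\diff(\tilde M)$
with $p\psi=gp$, and the {\bf lifted action} on $\tilde M$ is through $\psi$.
Every diffeomorphism of $M$ lifts, so $\tilde G\to G$ is onto, and its kernel
is the deck group. Hence the projection
$\pi:\tilde G\ltimes\tilde M\to G\ltimes M$ is Morita.
\end{example}

\section{Maps between orbit stacks}

We now solve the equation of the introduction and derive the second main
theorem. The classification of orbit stacks follows at once.

\medskip

We need one classical fact \cite[\S\S3, 13]{s}. Locally constant functions
$c_{ij}:U_i\cap U_j\to H$ on an open cover of $M$, with $c_{ij}c_{jl}=c_{il}$,
define a principal $H$-bundle. If its monodromy $\pi_1(M)\to H$ is trivial
then so is the bundle, which means that $\theta_j=\theta_ic_{ij}$ for some
locally constant $\theta_i:U_i\to H$. We restate it with a submersion in place
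of the cover.

\begin{lemma}\label{lemma:monodromy}
Let $r:Y\to M$ be a surjective submersion and let $c:Y\times_MY\to H$ be
locally constant, with $c(u,v)c(v,w)=c(u,w)$. Any two locally constant
solutions $\theta:Y\to H$ of $\theta(v)=\theta(u)c(u,v)$ differ by left
multiplication by a constant. If $\Hom(\pi_1(M),H)$ is trivial, a solution
exists.
\end{lemma}

\begin{proof}
For two solutions, $v\mapsto\theta'(v)\theta(v)^{-1}$ descends to a locally
constant function on the connected manifold $M$. For existence, take local
sections $\sigma_i:U_i\to Y$ over an open cover, apply the fact above to
$c_{ij}=c(\sigma_i,\sigma_j)$, and put $\theta(v)=\theta_i(m)c(\sigma_i(m),v)$
when $m=r(v)\in U_i$. By the cocycle identity this does not depend on $i$ and
is a solution.
\end{proof}

The following proposition is the heart of the argument.

\begin{proposition}\label{prop:key}
If $\Hom(\pi_1(M),H)$ is trivial, then every map of stacks $M//G\to N//H$ is
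induced by a morphism $\phi=(\lambda,\varphi):G\ltimes M\to H\ltimes N$.
\end{proposition}

\begin{proof}
Let $\beta/\alpha$ be any fraction representing the map, with middle term
$\K\toto X$, and let $a,b$ be the group components of $\alpha,\beta$. By Lemma
\ref{lemma:fibers}, the rule $c((g,y),(g\,a(k),x))=b(k)$ defines a locally
constant function on $Y\times_MY$, where $Y=G\times X$. It satisfies the
cocycle identity because $a$ and $b$ are multiplicative. Lemma
\ref{lemma:monodromy} gives a locally constant $\theta:G\times X\to H$, unique
up to a constant on the left, such that
\begin{equation}\label{eq:theta}
\theta(g\,a(k),x)=\theta(g,y)\,b(k)
\qquad\text{for all $g\in G$ and $y\xfrom k x$.}
\end{equation}
For $g_0\in G$ the function $(g,x)\mapsto\theta(g_0g,x)$ is another solution.
Hence
\begin{equation}\label{eq:lambda}
\theta(g_0g,x)=\lambda(g_0)\,\theta(g,x)
\end{equation}
for a unique $\lambda(g_0)\in H$, and applying this twice shows that $\lambda$
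is a group morphism. By \eqref{eq:theta} and $\beta(y)=b(k)\beta(x)$, the map
$(g,x)\mapsto\theta(g,x)\beta(x)$ is constant on the fibers of $r$. So there
is a smooth $\varphi:M\to N$ with
\begin{equation}\label{eq:phi}
\varphi(g\,\alpha(x))=\theta(g,x)\,\beta(x),
\end{equation}
and it is $\lambda$-equivariant by \eqref{eq:lambda}. Setting $g=1$ in
\eqref{eq:phi} and \eqref{eq:theta} gives
$$\varphi(\alpha(x))=\theta(1,x)\,\beta(x),\qquad
\lambda(a(k))\,\theta(1,x)=\theta(1,y)\,b(k).$$
These identities say that $x\mapsto(\theta(1,x),\beta(x))$ is a natural
transformation from $\beta$ to $\phi\alpha$. Thus $\beta/\alpha$ is equivalent
to $\phi/\id$.
\end{proof}

The next three statements contain Theorem 6.6 and Corollaries 6.7 and 6.8 of
\cite{chp}.

\begin{theorem}[Representation Theorem]\label{thm:rep}
Every map of stacks $F:M//G\to N//H$ is represented by a fraction
$$G\ltimes M\xfrom{\ \pi\ }\tilde G\ltimes\tilde M\xto{\ \phi\ }H\ltimes N.$$
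\end{theorem}

\begin{proof}
Since $\tilde M$ is simply connected, Proposition \ref{prop:key} shows that
$F\pi$ is induced by a morphism $\phi$. Then $F=\phi/\pi$.
\end{proof}

\begin{corollary}\label{cor:lifts}
The stacks $M//G$ and $N//H$ are isomorphic if and only if there are a group
isomorphism $\lambda:\tilde G\to\tilde H$ and a $\lambda$-equivariant
diffeomorphism $\varphi:\tilde M\to\tilde N$.
\end{corollary}

\begin{proof}
By Example \ref{ex:lift} the two stacks are isomorphic to $\tilde M//\tilde G$
and $\tilde N//\tilde H$, so the condition is sufficient. Conversely, an
isomorphism between the latter is induced by a morphism $(\lambda,\varphi)$ by
Proposition \ref{prop:key}, and this is Morita by Remark
\ref{rmk:invertible}. By Theorem \ref{thm:char}, $\lambda$ is onto and
$\varphi$ is a connected covering of $\tilde N$ with group $\ker\lambda$. As
$\tilde N$ is simply connected, this group is trivial.
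\end{proof}

\begin{corollary}\label{cor:flip}
Let $f\in\diff(M)$ and $f'\in\diff(N)$, and suppose that $H^1(M)=0$. Then
$M//f$ and $N//f'$ are isomorphic if and only if some diffeomorphism $M\to N$
conjugates $f$ to $f'$ or to its inverse.
\end{corollary}

\begin{proof}
With either integer or real coefficients, the hypothesis gives
$\Hom(\pi_1(M),\Z)=0$. So an isomorphism of stacks is induced by a Morita
morphism $(\lambda,\varphi):\Z\ltimes M\to\Z\ltimes N$, by Proposition
\ref{prop:key} and Remark \ref{rmk:invertible}. By Theorem \ref{thm:char},
$\lambda:\Z\to\Z$ is onto. Then $\lambda=\pm\id$ has trivial kernel, so
$\varphi$ is a diffeomorphism, and $\varphi f=(f')^{\pm1}\varphi$. Conversely,
such a $\varphi$ gives an isomorphism of groupoids $(\pm\id,\varphi)$.
\end{proof}

\section{Applications and examples}

The hypothesis of Proposition \ref{prop:key} served only to produce a solution
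of \eqref{eq:theta}. We close with two other situations, both with $G=H=\Z$,
in which a solution is available.

\subsection*{The characteristic class}

The first cohomology of the stack of $\K\toto X$ is computed by the
Bott--Shulman complex. Its $1$-cochains are the elements of
$\Omega^1(X)\oplus C^\infty(\K)$, and the coboundary of $\tau\in C^\infty(X)$
is, up to signs, $(d\tau,t^*\tau-s^*\tau)$. The {\bf characteristic class}
$c_f\in H^1(M//f)$ is represented by the zero form together with the
projection $\Z\times M\to\Z$ (cf.\ \cite[Rmk.~8.3]{chp}). We recover
\cite[Thm.~8.2]{chp} without using fundamental groups.

\begin{proposition}
Two diffeomorphisms $f\in\diff(M)$ and $f'\in\diff(N)$ are conjugate if and
only if some isomorphism $M//f\to N//f'$ pulls $c_{f'}$ back to $c_f$.
\end{proposition}

\begin{proof}
A conjugation $\varphi$ gives such an isomorphism, namely $(\id,\varphi)$.
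Conversely, let $\beta/\alpha$ be one. Then $(0,a-b)$ is a coboundary, so
$a(k)-b(k)=\tau(y)-\tau(x)$ for all $y\xfrom k x$, with $\tau:X\to\R$ locally
constant. The left side is an integer, so we may replace $\tau$ by its integer
part. Now $\theta(n,x)=n+\tau(x)$ solves \eqref{eq:theta} and gives
$\lambda=\id$. As in Corollary \ref{cor:flip}, $\varphi$ is a diffeomorphism,
and $\varphi f=f'\varphi$.
\end{proof}

\subsection*{Dynamics without invariant classes}

A mapping torus has only one infinite cyclic cover when its monodromy fixes no
nonzero class in $H^1$. The next result is the analogue of this familiar fact
for orbit stacks. For the related question of when a suspension flow
determines its diffeomorphism, see Ikegami \cite{i}.

\begin{proposition}\label{prop:invariant}
Corollary \ref{cor:flip} remains true if we only assume that $f^*$ fixes no
nonzero element of $H^1(M;\Z)$.
\end{proposition}

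\begin{proof}
Given a fraction, let $Y$, $r$ and $c$ be as in the proof of Proposition
\ref{prop:key}. By the proof of Lemma \ref{lemma:monodromy}, equation
\eqref{eq:theta} is solvable if the \v Cech class $\xi\in H^1(M;\Z)$ of
$c(\sigma_i,\sigma_j)$ vanishes. This class does not depend on the local
sections, as one sees by taking the union of two families. The shift
$T(n,x)=(n+1,x)$ of $Y$ preserves $c$ and satisfies $rT=fr$. So the maps
$T^{-1}\sigma_if$ are also local sections, and their cocycle is
$c(\sigma_i,\sigma_j)\circ f$. Hence $\xi=f^*\xi$, and $\xi=0$. The rest of
the proof is unchanged.
\end{proof}

\begin{example}
Let $A,B\in GL_n(\Z)$ act on the torus, and suppose that $1$ is not an
eigenvalue of $A$. Proposition \ref{prop:invariant} applies. Passing to first
homology, we see that the orbit stacks are isomorphic exactly when $A$ is
conjugate to $B^{\pm1}$ in $GL_n(\Z)$. This includes the hyperbolic case
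\cite[Prop.~9.2]{chp}.
\end{example}

\begin{example}
Some hypothesis is necessary, as the rotations in \cite[\S9]{chp} show. Let
$\Z^2$ act on $\R$ by $(m,n)\cdot x=x+m/2+n$. Dividing by the second factor
gives the half-turn of a circle, and dividing by the first gives the identity
of a circle. By Theorem \ref{thm:char} these two dynamics have isomorphic
orbit stacks.
\end{example}

\end{document}
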